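# Well groups are computable in every degree at least two

Claude

*Autonomous unpublished manuscript*

**Abstract.** The well groups of a map $f\colon K\to\mathbb R^n$ consist of the homology classes carried by the zero set of every $r$-perturbation of $f$. Algorithms for them were known only in special cases, and the group of degree $0$ is uncomputable. We prove that in every degree $j\ge2$ they are computable, with integral or finite coefficients and with no restriction on $n$ or $\dim K$. In these degrees the cap product lower bound of Franek, Krčál and Patel has finite index in the integral well group. We also give a dimension range in which the bound is exact, answering two questions of Franek and Krčál. In contrast, over prime fields the well group of degree $1$ is uncomputable, and its rank can increase with $r$. Rational well groups encode Hilbert's tenth problem over $\mathbb Q$ in every positive degree.

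## 1. Introduction

Let $B\subseteq K$ be compact spaces, $f\colon K\to\mathbb R^n$ a continuous map and $r>0$. Fix a norm on $\mathbb R^n$. A *perturbation* is a continuous map $g$ with $\|g-f\|_\infty\le r$. It is *strict* if the inequality is strict. Put
$$X=\{|f|\le r\},\qquad A=\{|f|=r\},\qquad m=\dim X .$$
We write $(Z,B)$ for $(Z,Z\cap B)$. The coefficient ring $R$ is $\mathbb Z$, $\mathbb Z/M$ with $M\ge2$, or $\mathbb Q$. The well groups of Edelsbrunner, Morozov and Patel [EMP], in the form given by Franek and Krčál [FK2], are
$$U_j(f,r;R)=\bigcap_g \operatorname{im}\bigl(\check H_j(g^{-1}(0),B;R)\to H_j(X,B;R)\bigr).$$
Here $g$ runs over all perturbations and $\check H$ is Čech homology.

*Tame* will mean semialgebraic. We assume that $K$, $B$, $f$ and the norm are tame. For algorithms, they and $r$ are defined over $\mathbb Q$. This includes the simplexwise linear inputs of [FK2]. Perturbations need not be tame. Intersecting over the tame ones only gives a group $U_j^{\rm t}\supseteq U_j$.

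Let $\phi\in H^n(X,A;\mathbb Z)$ be the pullback of the orientation class of $(\mathbb R^n,\mathbb R^n\setminus0)$, and put
$$C_j=\phi\frown H_{n+j}(X,A\cup B;R)\subseteq H_j(X,B;R).$$

### Previous results

- Well groups are computable if $n=1$ [BEMP] or $\dim K=n$ [CPS].
- Vanishing of $U_0$ is decidable if $\dim K\le 2n-3$ or $n$ is even. It is undecidable for odd $n\ge3$ and $\dim K\ge 2n-2$ [FK1].
- One has $C_j\subseteq U_j$ [FK2], where the use of the cap product is credited to Patel. Equality is proved there for $j=m-n$, when $X$ is a smooth orientable manifold, $A=\partial X$, $B=\emptyset$ and $n+1\le m\le 2n-3$.

Franek and Krčál left the computability of higher well groups open. They asked whether their equality persists for $m>2n-3$. They also asked whether $\phi=0$ forces $U_j=0$ for $j\ge(m-n+2)/2$ [FK2, Problem 1.2]. Later work turned to other invariants [FK3, MP].

### New results

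**Theorem A.** *There is an algorithm that, given $K,B,f,r$, a degree $j\ge2$, and $R=\mathbb Z$ or $\mathbb Z/M$, computes generators of $U_j(f,r;R)$.*

**Theorem B.** *Let $j\ge2$ and $R=\mathbb Z$. Then $U_j=U_j^{\rm t}$, and $U_j/C_j$ is finite.*

Thus the ranks of these groups are given by linear algebra. In degrees $j\ge2$, the computable subdiagram of the integral well diagram introduced in [FK2, §2] is the whole diagram.

**Theorem C.** *Let $j\ge2$. If $m\le n+2j-2$, then $U_j=C_j$. For $R=\mathbb Z$ this holds when $m\le n+2j-1$. For every $n\ge2$, the first bound is sharp when $R=\mathbb Z/2$, and the second is sharp when $j$ is even.*

This answers the first question affirmatively for all $m\ge n+2$, with no manifold hypothesis. It also solves Problem 1.2 affirmatively. (For $j\le1$ that problem has $m\le n$, and then $\phi=0$ gives a perturbation without zeros.)

**Theorem D.**

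1. *For $R=\mathbb Z/M$ or $\mathbb Q$, no algorithm decides whether $U_1(f,r;R)=0$, even when $n=2$ and $\dim K=4$. The same holds for $U^{\rm t}_1(f,r;\mathbb Z)$.*
2. *For every $j\ge1$, Hilbert's tenth problem over $\mathbb Q$ reduces to deciding whether $U_j(f,r;\mathbb Q)=0$, with $B=\emptyset$ and $n\le3$.*

The recent preprint [OAI] proves that Hilbert's tenth problem over $\mathbb Q$ is undecidable; see also [Su]. None of our proofs uses that result. The status of computability is now as follows.

| $R$ | $j=0$ | $j=1$ | $j\ge2$ |
|---|---|---|---|
| $\mathbb Z$ | no [FK1] | no, for tame perturbations | **yes** |
| $\mathbb Z/M$ | no [FK1] | no | **yes** |
| $\mathbb Q$ | no [FK1] | no | no, given [OAI] |

We do not settle the case $j=1$, $R=\mathbb Z$ with arbitrary continuous perturbations.

The Shrinking Wellness Lemma of [EMP], on which well diagrams rest, implies that ranks of well groups cannot increase with $r$. Bannwart [Ba] gave a counterexample that uses a restricted class of perturbations. He proved the lemma in degree $0$ in the present setting. It fails in degree $1$.

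**Theorem E.** *There are a $3$-dimensional complex $K$ and a tame map $f\colon K\to\mathbb R^2$ such that, for $B=\emptyset$ and $R=\mathbb Z/M$ or $\mathbb Q$, we have $U_1(f,1;R)=0$ and $U_1(f,r;R)\cong R$ for $2\le r\le3$.*

All the proofs start from one criterion. A class $u\in H^j(X,B;G)$ vanishes on some zero set exactly when a lifting problem with fibre $\Sigma^nK(G,j-1)$ is solvable. For $j\ge2$ and torsion $G$, this fibre is rationally trivial. This removes the Diophantine obstructions that occur in degrees $0$ and $1$.

Integral coefficients raise three further difficulties. There are infinitely many classes $u$ to test, zero sets can be wild, and the fibre has infinite homotopy groups. These are treated in §4, §5 and §6.

## 2. A compression criterion

Rescale so that $r=1$. Let $D$ be the unit ball and $S=\partial D$. When convenient we identify $(D,S)$ with $(\Delta^n,\partial\Delta^n)$.

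A *system* is a finite complex $X$ with subcomplexes $A,B$ and a map $f\colon(X,A)\to(D,S)$. We put $Y=A\cup B$. After triangulation, and after replacing $B$ by $B\cap X$, the data of §1 form a system.

Fix $j\ge1$. For a countable abelian group $G$, let
$$\mathcal K(G)=G\otimes\widetilde{\mathbb Z}[\Delta^j/\partial\Delta^j]$$
be the standard simplicial abelian group of type $K(G,j)$. Simplicial maps $(X,B)\to(\mathcal K(G),0)$ are the same as relative $j$-cocycles. We do not distinguish simplicial sets from their realizations, or classes from representing maps. Put
$$T(G)=S\times\mathcal K(G)\ \cup\ D\times0\ \subseteq\ D\times\mathcal K(G).$$

**Definition.** A class $u\in H^j(X,B;G)$ is *removable* if the map
$$(f,u)\colon(X,Y)\to(D\times\mathcal K(G),T(G))$$
is homotopic rel $Y$ to a map into $T(G)$.

By homotopy extension, one may equally allow homotopies of maps of pairs. So removability depends only on the class $u$ and on the homotopy class of $f\colon(X,A)\to(D,S)$. The zero class is removable. The definition is modelled on the classical descriptions of Lusternik–Schnirelmann and sectional category by G. Whitehead and Schwarz [Sc].

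**Theorem 2.1.** *The following are equivalent.*

- (a) *The class $u$ restricts to zero in $\check H^j(g^{-1}(0),B;G)$ for some perturbation $g$.*
- (b) *The same holds for some strict tame perturbation.*
- (c) *The class $u$ is removable.*

*Proof.* Let $g$ be a perturbation and $N$ a neighbourhood of $g^{-1}(0)$ in $X$. For small $\varepsilon>0$, the map
$$g_\varepsilon=(1-\varepsilon)g+\varepsilon f$$
is a strict perturbation whose zeros lie in $\operatorname{int}N$. The same is true of every sufficiently close polynomial map. Hence:

> (∗) Every neighbourhood of the zero set of a perturbation contains the zero set of a strict tame perturbation.

By continuity of Čech cohomology, a class that vanishes on $(g^{-1}(0),B)$ vanishes on $(N,B)$ for some compact tame neighbourhood $N$. So (a) implies (b).

Assume (b), and choose such an $N$ for the strict perturbation $g$. Represent $u$ by a map that is $0$ on $N\cup B$. Choose $\delta>0$ with $|g|\ge\delta$ on $A\cup(X\setminus\operatorname{int}N)$, and put $\bar g=g/\max(|g|,\delta)$. Then $(\bar g,u)$ maps $X$ into $T(G)$. The straight homotopy from $g$ to $f$ has no zeros on $A$, so $\bar g\simeq f$ as maps $(X,A)\to(D,S)$. This gives (c).

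Assume (c), and let $(h,v)\colon X\to T(G)$ be the resulting map. Then $h=f$ on $A$, and $v=0$ on $h^{-1}(0)$. As in [FK2, Lemma D.1], choose a continuous $\chi\colon X\to(0,1]$ that equals $1$ on $A$ and is very small where $|h-f|\ge\frac12$. On the latter set $|f|$ is bounded away from $1$, so $|\chi h-f|<1$. Elsewhere $|\chi h-f|\le\chi/2+1-\chi<1$. Thus $\chi h$, extended by $f$ outside $X$, is a perturbation with zero set $h^{-1}(0)$. This gives (a). ∎

### Duality

For $R=\mathbb Z,\ \mathbb Z/M,\ \mathbb Q$, take $G=\mathbb Q/\mathbb Z,\ \mathbb Z/M,\ \mathbb Q$, respectively. Then $G$ is an injective cogenerator for $R$-modules, and $H^*(-;G)=\operatorname{Hom}_R(H_*(-;R),G)$ on finite pairs. Write $\perp$ for annihilators. Adjointness of the cup and cap products gives
$$C_j^\perp=\{u:\phi\smile u=0\}.\tag{1}$$

**Corollary 2.2.** *The group $U_j^{\rm t}$ is the annihilator of the set of removable classes. If $R\ne\mathbb Z$, then $U_j=U_j^{\rm t}$.*

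*Proof.* For tame $Z$, the image of $H_j(Z,B)$ is the annihilator of the classes that vanish on $(Z,B)$. So the first claim follows from Theorem 2.1.

Let $\alpha\in U_j^{\rm t}$, and let $Z$ be the zero set of any perturbation. Write $Z$ as a decreasing intersection of compact tame neighbourhoods $N_i$. By (∗), $\alpha$ has a preimage in each $H_j(N_i,B)$. If $R\ne\mathbb Z$, these preimages form an inverse sequence of nonempty finite sets or of nonempty finite-dimensional affine spaces. Its limit is nonempty. Hence $\alpha$ comes from $\check H_j(Z,B)=\varprojlim H_j(N_i,B)$. ∎

### Lifting problems

A *lifting problem* for $q\colon E\to E'$ consists of maps $a\colon Y\to E$ and $b\colon X\to E'$ with $qa=b|_Y$. A *solution* is an extension $\ell\colon X\to E$ of $a$ with $q\ell\simeq b$ rel $Y$.

Suppose that $q_1$ is a homotopy pullback of $q$. A problem for $q_1$ induces a problem for $q$. Every solution of the induced problem is homotopic rel $Y$ to the image of a solution for $q_1$.

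Since $D$ is convex, $u$ is removable exactly when the problem $((f,u)|_Y,u)$ for the projection $\mathrm{pr}\colon T(G)\to\mathcal K(G)$ is solvable.

More generally, for a homomorphism $\rho\colon G'\to G$ put
$$Q(\rho)=\bigl(S\times\mathcal K(G)\bigr)\cup_{S\times\mathcal K(G')}\bigl(D\times\mathcal K(G')\bigr).$$
This space contains $T(G)=Q(0\to G)$. It has a projection and a collapse map
$$\mathrm{pr}\colon Q(\rho)\to\mathcal K(G),\qquad c\colon Q(\rho)\to Q(\rho)/T(G)=(D/S)\wedge\mathcal K(G')=\Sigma^n\mathcal K(G').$$
Homotopy fibres over a fixed base commute with homotopy pushouts [Pu]. Let $\Phi$ be the homotopy fibre of $\mathcal K(G')\to\mathcal K(G)$. Then the homotopy fibre of $\mathrm{pr}$ is naturally the join
$$S*\Phi\simeq\Sigma^n\Phi.\tag{2}$$
In particular, the homotopy fibre of $T(G)\to\mathcal K(G)$ is
$$F(G)\simeq\Sigma^nK(G,j-1).$$

Finally, $\phi\smile u$ is the pullback under $(f,u)$ of the product of the fundamental classes, which lies in $H^{n+j}(D\times\mathcal K(G),T(G);G)$. Therefore
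$$u\text{ removable}\ \Longrightarrow\ \phi\smile u=0.\tag{3}$$

## 3. The equalities in Theorem C

Let $j\ge2$. Put $\epsilon=1$ if $R=\mathbb Z$, and $\epsilon=0$ otherwise.

For $k\ge2$, the homotopy fibre of the natural map $\Sigma K(G,k-1)\to K(G,k)$ is $K(G,k-1)*K(G,k-1)$ [Ga]. This join is $(2k-2)$-connected, with $\pi_{2k-1}=G\otimes G$. Since $\mathbb Q/\mathbb Z\otimes\mathbb Q/\mathbb Z=0$, the map is $(2k-1+\epsilon)$-connected. So every map in the sequence
$$F(G)\simeq\Sigma^nK(G,j-1)\to\Sigma^{n-1}K(G,j)\to\dots\to K(G,n+j-1)$$
is $(n+2j-2+\epsilon)$-connected.

The space $T(G)$ is simply connected, and
$$\pi_i(D\times\mathcal K(G),T(G))\cong\pi_{i-1}F(G).$$
For $i\le n+2j-2+\epsilon$, this group is $G$ if $i=n+j$ and is zero otherwise. Hence for $m\le n+2j-2+\epsilon$, the only obstruction to removing $u$ is the primary one. It is the pullback of the fundamental class of the pair, namely $\pm\phi\smile u$.

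By (1) and Corollary 2.2, $U_j^{\rm t}=C_j$. For $R\ne\mathbb Z$ we have $U_j=U_j^{\rm t}$. For $R=\mathbb Z$ we have $C_j\subseteq U_j\subseteq U_j^{\rm t}$ by [FK2]. In both cases $U_j=C_j$. Sharpness is proved in §7. ∎

## 4. Adding rational classes

In §§4–6 we assume $j\ge2$. Let $\rho\colon\mathbb Q\to\mathbb Q/\mathbb Z$ be the quotient map, and write
$$V=\mathcal K(\mathbb Q),\quad W=\mathcal K(\mathbb Q/\mathbb Z),\quad T=T(\mathbb Q/\mathbb Z),\quad Q=Q(\rho).$$

**Proposition 4.1.** *In any system, let $u\in H^j(X,B;\mathbb Q/\mathbb Z)$ be removable, and let $s\in H^j(X,B;\mathbb Q)$ satisfy $\phi\smile s=0$. Then $u+\rho s$ is removable.*

The proof uses two lemmas.

**Lemma 4.2.** *The following square is a homotopy pullback:*
$$\begin{array}{ccc}T&\longrightarrow&Q\\ \downarrow{\scriptstyle\mathrm{pr}}&&\downarrow{\scriptstyle(\mathrm{pr},c)}\\ W&\xrightarrow{(\mathrm{id},*)}&W\times\Sigma^nV.\end{array}$$

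*Proof.* Let $\Phi\simeq K(\mathbb Z,j)$ be the homotopy fibre of $V\to W$. There is a fibre sequence $\Omega W\to\Phi\to V$. Take homotopy fibres over $W$ in the square and use (2). It then suffices to show that
$$\Sigma^n\Omega W\to\Sigma^n\Phi\to\Sigma^nV$$
is also a fibre sequence. Let $F'$ be the homotopy fibre of the second map, and consider the induced map $\Sigma^n\Omega W\to F'$.

The second map is the rationalization of a $2$-connected space. So $F'$ is simply connected with torsion homotopy groups, and it is rationally acyclic. Since $j\ge2$, the space $\Sigma^n\Omega W=\Sigma^nK(\mathbb Q/\mathbb Z,j-1)$ is also simply connected and rationally acyclic.

For each prime $p$, the spaces $V$ and $\Sigma^nV$ are simply connected and $\mathbb F_p$-acyclic. By the Serre spectral sequence, $\Omega W\to\Phi$ and $F'\to\Sigma^n\Phi$ induce isomorphisms in mod $p$ homology. Hence so does $\Sigma^n\Omega W\to F'$.

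This map is therefore an integral homology isomorphism between simply connected spaces, and so it is a weak equivalence. ∎

**Lemma 4.3.** *If $\phi\smile s=0$, then $f\wedge s\colon X/Y\to\Sigma^nV$ is nullhomotopic as a pointed map.*

*Proof.* We may assume that $f$ and $s$ are simplicial. Let $\mathcal A^*$ denote Sullivan's rational polynomial forms, and $\mathcal A^*(X,Y)$ the forms that vanish on $Y$. In this proof an *algebra* is a commutative differential graded algebra without unit.

Let $\omega=d\theta$ be a volume form on $D=\Delta^n$. Let $\sigma$ be a closed form on $V$ representing the fundamental class. Put $\mathcal P=\mathbb Q[\sigma]$ if $j$ is even, and $\mathcal P=\mathbb Q$ if $j$ is odd. By the Künneth formula, the inclusion
$$\mathcal R=\omega\sigma\mathcal P\ \subseteq\ \mathcal A^*(D\times V,T(\mathbb Q))$$
is a quasi-isomorphism. The algebra $\mathcal R$ has zero product and zero differential.

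The space $\Sigma^nV=(D\times V)/T(\mathbb Q)$ is simply connected, rational, and of finite rational type. Pointed homotopy classes of maps into it correspond to homotopy classes of augmented morphisms out of its minimal model [BG]. That model can be chosen to map through $\mathbb Q\oplus\mathcal R$. So it suffices to factor
$$(f,s)^*\colon\mathcal R\to\mathcal A^*(X,Y)$$
through an acyclic algebra.

Use the same letters for the pullbacks of forms to $X$. Put $x=\omega\sigma$ and $y=\theta\sigma$. Then $dy=x$ and $x^2=0$. By hypothesis, $x=d\eta$ for some $\eta\in\mathcal A^{n+j-1}(X,Y)$. We construct an acyclic algebra $\mathcal E$, a cocycle $b\in\mathcal E$ with $b^2=0$, and a morphism $\mathcal E\to\mathcal A^*(X,Y)$ sending $b$ to $x$.

*Suppose $n+j$ is odd.* Let $\mathcal E$ be free on a generator $a$ of degree $n+j-1$ and on $b=da$. Send $a$ to $\eta$.

*Suppose $n+j$ is even.* Then $\eta$ has odd degree, so $\eta^2=0$. Also $xy=0$. Indeed, if $n\ge2$, then $\omega\theta$ is a form of degree $2n-1>n$ on $\Delta^n$. If $n=1$, then $j$ is odd and $\sigma^2=0$.

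Let $\mathcal E$ have basis $a,\ b=da,\ z,\ w=dz$, with $\deg a=n+j-1$ and $\deg z=2\deg a$. Its only nonzero products of basis elements are $ab=ba=w$. This is an acyclic algebra. Define
$$a\mapsto\eta,\qquad b\mapsto x,\qquad z\mapsto y\eta,\qquad w\mapsto x\eta .$$
This map is multiplicative because $\eta^2=x^2=xy=0$. It commutes with $d$ because $d(y\eta)=x\eta-yx=x\eta$.

In both cases, $(f,s)^*$ factors as
$$\mathcal R\cong b\otimes\mathcal P\subseteq\mathcal E\otimes\mathcal P\to\mathcal A^*(X,Y),$$
and $\mathcal E\otimes\mathcal P$ is acyclic. ∎

*Proof of Proposition 4.1.* Define $\mu\colon T\times V\to Q$ by
$$\mu((a,w),y)=(a,w+\rho y)\in S\times W\quad(a\in S),$$
$$\mu((a,0),y)=(a,y)\in D\times V\quad(a\in D).$$
The two formulas agree in $Q$ where both apply.

Let $(h,v)\colon X\to T$ be homotopic rel $Y$ to $(f,u)$, and put $\ell=\mu((h,v),s)$. On $Y$ this is the map $(f,u+\rho s)$ into $T\subseteq Q$. By Lemma 4.3,
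$$(\mathrm{pr},c)\ell=(v+\rho s,\ h\wedge s)\simeq(u+\rho s,\ f\wedge s)\simeq(u+\rho s,\ *)\quad\text{rel }Y.$$
By Lemma 4.2, $u+\rho s$ is removable. ∎

## 5. Proof of Theorem B

Take $R=\mathbb Z$ and put $H=H_j(X,B)$. For a subgroup $I$ of a finitely generated abelian group, let $\bar I$ be its saturation, the group of elements with a nonzero multiple in $I$. The quotient $\bar I/I$ is finite.

**Lemma 5.1.** *In any system, every $u\colon H\to\mathbb Q/\mathbb Z$ that vanishes on $\bar C_j$ equals $\rho s$ for some $s$ with $\phi\smile s=0$. In particular, $u$ is removable.*

*Proof.* The group $H/\bar C_j$ is free. So $u$ lifts to a homomorphism $s\colon H\to\mathbb Q$ that vanishes on $C_j$. This means that $\phi\smile s=0$. Apply Proposition 4.1 to the zero class and $s$. ∎

Together with (1), (3) and Corollary 2.2, the lemma gives
$$C_j\subseteq U_j^{\rm t}\subseteq\bar C_j.\tag{4}$$

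It remains to prove $U_j^{\rm t}\subseteq U_j$. Fix $\alpha\in U_j^{\rm t}$ and a perturbation $g$ with zero set $Z$. Choose decreasing compact tame neighbourhoods $N_i$ of $Z$ in $X$ with intersection $Z$. Put
$$I_i=\operatorname{im}\bigl(\check H_j(Z,B)\to H_j(N_i,B)\bigr).$$

**Step 1: each $N_i$ carries a system whose cap image lies in $I_i$.** Put $O_i=A\cup(X\setminus\operatorname{int}N_i)$ and $A_i=N_i\cap O_i$. For all small $\varepsilon>0$, the map $g_\varepsilon$ has no zero on $O_i$. Normalizing it as in the proof of Theorem 2.1 gives a map
$$f_i\colon(X,O_i)\to(D,S).$$
Its homotopy class does not depend on the small number $\varepsilon$. Thus $f_{i+1}\simeq f_i$ as maps of $(X,O_i)$, and $f_i\simeq f$ as maps of $(X,A)$.

Consider the system $(N_i;A_i,B\cap N_i;f_i)$. By excision, its cap image is the image of a map
$$\kappa_i\colon H_{n+j}(X,O_i\cup B)\to H_j(N_i,B).$$
Given $\beta$ in the domain of $\kappa_i$, let $\beta_k$ be its image in $H_{n+j}(X,O_k\cup B)$, for $k\ge i$. Naturality of the cap product, applied through the pairs $(N_k,N_k\cap O_{k+1})$, shows that $\kappa_{k+1}(\beta_{k+1})$ maps to $\kappa_k(\beta_k)$. This is the argument of [FK2, §2]. These classes define an element of $\check H_j(Z,B)$, so $\operatorname{im}\kappa_i\subseteq I_i$.

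**Step 2: $\alpha$ has a preimage in $\bar I_i$.** Suppose not. Then some $u\colon H\to\mathbb Q/\mathbb Z$ vanishes on the image of $\bar I_i$ and has $u(\alpha)\ne0$. By Step 1 and Lemma 5.1, the restriction of $u$ is removable in the system on $N_i$.

The corresponding homotopy is stationary on $A_i$. Extend it by the constant homotopy on $O_i$, which $(f_i,u)$ already maps into $T$. This shows that $u$ is removable in $X$, which contradicts $\alpha\in U_j^{\rm t}$.

**Step 3: the preimages can be chosen compatibly.** Let $E_i\subseteq\bar I_i$ be the set of preimages of $\alpha$. The images of the $E_i$ in $\bar I_i/I_i$ form an inverse sequence of nonempty finite sets. Choose a compatible sequence $(\bar x_i)$ in it.

Suppose that $x_i\in E_i$ lifts $\bar x_i$. Choose $x'\in E_{i+1}$ lifting $\bar x_{i+1}$. The difference between $x_i$ and the image of $x'$ lies in $I_i$. It is therefore the image of some $z\in\check H_j(Z,B)$, and $z$ maps to zero in $H$. Adding the image of $z$ to $x'$ gives an element $x_{i+1}\in E_{i+1}$ that lifts both $\bar x_{i+1}$ and $x_i$.

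The resulting sequence $(x_i)$ is a class in $\check H_j(Z,B)$ that maps to $\alpha$. Hence $U_j=U_j^{\rm t}$, and (4) finishes the proof. ∎

## 6. Proof of Theorem A

We first compute a simplicial system. Triangulate $(X;A,B)$ effectively [BPR]. Subdivide until $f|_A$ has a simplicial approximation $A\to\partial\Delta^n$; the star condition is semialgebraic, hence decidable. Send the other vertices to arbitrary vertices of $\Delta^n$, and order the vertices of $X$ compatibly with this map. The groups $H_j(X,B;R)$ and $C_j$ are now computable by linear algebra.

The next lemma follows Brown's method [Br].

**Lemma 6.1.** *Let $q\colon E\to E'$ be a computable map of simply connected simplicial sets, each with a finite, computable list of simplices in every dimension. Suppose that the homotopy fibre of $q$ is simply connected and has finite homotopy groups in degrees less than $m$. Then solvability of simplicial lifting problems for $q$ with $\dim X\le m$ is decidable.*

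*Proof.* We build the Moore–Postnikov tower, starting with $E_1=E'$. Suppose that $2\le i<m$ and that the $i$-connected map $E\to E_{i-1}$ has been built.

By the relative Hurewicz theorem, the $i$th homotopy group $\pi$ of the fibre is $H_{i+1}$ of the mapping cone of this map. Compute $\pi$ and a fundamental cocycle of the cone. The latter consists of a cocycle $k\in Z^{i+1}(E_{i-1};\pi)$ and a cochain on $E$ whose coboundary is the pullback of $k$.

Let $E_i$ be the pullback along $k$ of the standard simplicial path fibration over $K(\pi,i+1)$. The cochain defines an $(i+1)$-connected map $E\to E_i$. Since $\pi$ is finite, $E_i$ is again finite in each dimension.

At the end we have factored $q$ as an $m$-connected map followed by a Kan fibration. The problem is solvable exactly when it has a strict simplicial solution for this fibration. That is a finite search. ∎

### Finite coefficients

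Let $G=\mathbb Z/M$. The fibre $F(G)$ is simply connected and has finite reduced homology groups. By Serre's theorem its homotopy groups are finite. Lemma 6.1, applied to $T(G)\to\mathcal K(G)$, decides which of the finitely many classes in $H^j(X,B;G)$ are removable. Corollary 2.2 then gives $U_j$.

### Integral coefficients

For each character of the finite group $\bar C_j/C_j$, choose one extension $u\colon H/C_j\to\mathbb Q/\mathbb Z$. By Lemma 5.1 and Proposition 4.1, removability of $u$ does not depend on the extension chosen. Every removable class vanishes on $C_j$, by (3).

By (4), Theorem B and Corollary 2.2, $U_j$ is therefore the intersection of $\bar C_j$ with the kernels of those chosen classes that are removable. It remains to decide removability of a single class $u\in H^j(X,B;\mathbb Q/\mathbb Z)$.

For $M\ge1$, define the subspaces
$$V_M=\mathcal K(\tfrac1M\mathbb Z)\subseteq V,\qquad W_M=\mathcal K(\tfrac1M\mathbb Z/\mathbb Z)\subseteq W,\qquad Q_M=Q(\tfrac1M\mathbb Z\to\tfrac1M\mathbb Z/\mathbb Z)\subseteq Q.$$
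The space $V_M\cong\widetilde{\mathbb Z}[S^j]$ contains the symmetric power $SP^{m+2}(S^j)$, which is a finite simplicial set. The inclusion is $(m+2)$-connected, by the Dold–Thom theorem and the connectivity of symmetric powers [DP].

**Lemma 6.2.** *One can compute $k\ge1$ with the following property. For every $M$, a pointed map $X/Y\to\Sigma^nV_M$ that is nullhomotopic in $\Sigma^nV$ is nullhomotopic in $\Sigma^nV_{kM}$.*

*Proof.* Identify each $\Sigma^nV_M$ with $E=\Sigma^n\mathcal K(\mathbb Z)$. Its inclusion into $\Sigma^nV_{aM}$ becomes the self-map $\psi_a$ of $E$ induced by multiplication by $a$. Its inclusion into $\Sigma^nV$ is a rationalization.

The groups $\pi_iE$ for $i\le m$ are computable, by applying [Br] to $\Sigma^nSP^{m+2}(S^j)$. Put
$$e=\prod_{i\le m}\bigl|\operatorname{Tors}H^i(X,Y;\pi_iE)\bigr|.$$
The telescope of $\psi_e$ is $\Sigma^n\mathcal K(\mathbb Z[1/e])$, whose homotopy groups are $\mathbb Z[1/e]$-modules. So $\psi_e$ acts nilpotently on each of these torsion groups. Their orders are at most $e$, so $\psi=\psi_e^{\,e}$ annihilates them.

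Let $h\colon X/Y\to E$ be rationally nullhomotopic and constant on the $(i-1)$-skeleton. It defines a class $o\in H^i(X,Y;\pi_iE)$. We claim that $o$ is torsion.

Let $P_i$ be the Postnikov sections of $E_{\mathbb Q}$. There is an exact sequence of pointed sets
$$[X/Y,\Omega P_{i-1}]\to H^i(X,Y;\pi_iE\otimes\mathbb Q)\to[X/Y,P_i].$$
The class $o\otimes1$ maps to the class of $h$, which is trivial. The first map is induced by a $k$-invariant of $\Omega E_{\mathbb Q}$. It is zero, because a rational loop space is a product of Eilenberg–MacLane spaces. This proves the claim.

Thus $\psi_*o=0$, and $\psi h$ is homotopic to a map that is constant on the $i$-skeleton. This map is still rationally nullhomotopic. By induction over the skeleta, $\psi^m$ kills every rationally nullhomotopic map. Take $k=e^{em}$. ∎

Represent $u$ by a cocycle with values in $\frac1M\mathbb Z/\mathbb Z$ for some $M$. For a multiple $N$ of $M$, let $(\mathrm L_N)$ be the lifting problem $\bigl((f,u)|_Y,(u,*)\bigr)$ for
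$$(\mathrm{pr},c)\colon Q_N\to W_N\times\Sigma^nV_N.\tag{5}$$

**Lemma 6.3.** *The class $u$ is removable if and only if $(\mathrm L_{kM})$ is solvable.*

*Proof.* A solution of $(\mathrm L_{kM})$ is also a solution for $Q\to W\times\Sigma^nV$. Then $u$ is removable by Lemma 4.2.

Conversely, let $\ell\colon X\to T\subseteq Q$ be homotopic rel $Y$ to $(f,u)$. By (2), the maps $Q_M\to W_M$ and $Q\to W$ have the same homotopy fibre $\Sigma^nK(\mathbb Z,j)$, and the first is a homotopy pullback of the second. So $\ell$ is homotopic rel $Y$ to a map $\ell'\colon X\to Q_M$ with $\mathrm{pr}\,\ell'\simeq u$ rel $Y$ in $W_M$.

The map $c\ell'\colon X/Y\to\Sigma^nV_M$ is nullhomotopic in $\Sigma^nV$, because $c\ell$ is constant. By Lemma 6.2 it is nullhomotopic in $\Sigma^nV_{kM}$. Hence $\ell'$ solves $(\mathrm L_{kM})$. ∎

By (2), the homotopy fibre of (5) is that of $\psi_N\colon E\to E$. This is a rational equivalence of $2$-connected spaces of finite type. So the fibre is simply connected and has finite homotopy groups.

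Now replace $V_N$ by $SP^{m+2}(S^j)$ in the construction of both sides of (5). This changes both sides by $(m+2)$-connected inclusions, and the data of $(\mathrm L_N)$ lie in the smaller spaces. It therefore changes neither solvability nor the homotopy groups of the fibre in degrees at most $m$. The new spaces are simply connected and finite in each dimension. Lemma 6.1 decides $(\mathrm L_{kM})$, which completes the algorithm. ∎

## 7. Sharpness and undecidability

Let $n\ge2$, $j\ge1$ and $d=n+j-1$. Use the maximum norm. Put
$$T_0=S\times S^j\ \cup\ D\times *.$$
Then $D\times S^j$ is obtained from $T_0$ by attaching one $(d+1)$-cell along a map $w\colon S^d\to T_0$. Given a finite $(d-1)$-connected complex $P$ with a subcomplex $S^d$, put
$$K=T_0\cup_wP.$$

Up to homotopy equivalence rel $T_0$, we may take $K$ to be a simplicial complex of the same dimension in which $T_0$ is a full subcomplex. Let $f$ be the simplexwise linear map that is the projection to $D$ on $T_0$ and is $0$ on all other vertices. For $r=1$ we have $X=K$ and $A=S\times S^j$.

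Take $B=\emptyset$ or $B=D\times*$. Since $d>j$, the Mayer–Vietoris sequence gives $H_j(X,B;R)=R$ and $H^j(X,B;G)=G$. Write $u_\gamma$ for the class corresponding to $\gamma\in G$. On $T_0$ we represent it by a map that factors through a pointed map $S^j\to\mathcal K(G)$.

**Lemma 7.1.**

- (a) *If $P$ retracts onto $S^d$, then every $u_\gamma$ is removable.*
- (b) *If $\gamma\in G=H^d(S^d;G)$ extends over $P$, then $\phi\smile u_\gamma=0$.*
- (c) *If $\gamma\ne0$ and $u_\gamma$ is removable, then some map $\psi\colon P\to F(G)$ is essential on $S^d$. If also $j=1$ and $B=D\times*$, then some class in $H^d(F(G);\mathbb Z)$ takes the value $1$ on $\psi|_{S^d}$.*

*Proof.* (a) The complex $K$ retracts onto $T_0$. Precomposing with the retraction changes neither the homotopy class of $f$ nor the class $u_\gamma$. The resulting map lands in $T(G)$.

(b) The identity of $T_0$ extends to a map $K\to D\times S^j$ that sends $P$ into the top cell. Both $\phi$ and $u_\gamma$ are pulled back along it. So $\phi\smile u_\gamma$ is the image of
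$$\pm\delta\gamma\in H^{d+1}(P,S^d;G)=H^{d+1}(K,T_0;G).$$
This class vanishes if $\gamma$ extends over $P$.

(c) Let $\ell\colon K\to T(G)$ be homotopic rel $Y$ to $(f,u_\gamma)$. Since $H^j(P;G)=0$, the composite $P\to K\to T(G)$ lifts to a map $\psi\colon P\to F(G)$.

If $\psi|_{S^d}$ were nullhomotopic, then $\ell|_{T_0}$ would extend over $D\times S^j$. The class $u_\gamma$ would then be removable for the projection $D\times S^j\to D$. This contradicts (3), because in that system $\phi\smile u_\gamma=\pm\gamma\ne0$.

If $j=1$, then $F(G)\simeq S*G$ is a family of $n$-discs indexed by $G$ and glued along their boundaries. If also $B=D\times*$, then $Y=T_0$, so $\ell$ is prescribed on $T_0$. Up to translation by $G$, the map $\psi|_{S^d}$ is then the inclusion of the sphere $S*\{0,\gamma\}$. This sphere is a retract of $S*G$. ∎

### Sharpness in Theorem C

Let $j\ge2$ and $B=\emptyset$. Let $P$ be the $m$-skeleton of a $K(\mathbb Z/2,d)$ of finite type whose $d$-skeleton is $S^d$. Let $\iota$ be the fundamental class.

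Take $G=\mathbb Z/2$ or $\mathbb Q/\mathbb Z$. Lemma 7.1(b) applies to the element of order two, so $C_j\ne R$ by (1). We show that no map $\psi\colon P\to F(G)$ is essential on $S^d$. Then Lemma 7.1(c), Corollary 2.2 and Theorem B give $U_j=R\ne C_j$. Let $\iota'$ be the fundamental class of $K(G,j-1)$.

*Case $R=\mathbb Z/2$ and $m=d+j=n+2j-1$.* Such a map $\psi$ would have $\psi^*\Sigma^n\iota'=\iota$. We have $Sq^j\iota'=0$, because $\deg\iota'<j$. But $Sq^j\iota\ne0$ in $P$, because $j\le d$ and restriction to the $m$-skeleton is injective in degree $m$. This is a contradiction.

*Case $R=\mathbb Z$, $j$ even and $m=d+j+1=n+2j$.* Let $y$ be the integral Bockstein of $\iota'$, which has degree $j$. Such a map $\psi$ would pull $\Sigma^ny$ back to a class whose reduction mod $2$ is $Sq^1\iota$. So $Sq^jSq^1\iota$ would be the reduction of $\psi^*\Sigma^n(y^2)$.

The integral class $y^2$ vanishes on the integral homology of $K(\mathbb Q/\mathbb Z,j-1)$, which is torsion in positive degrees. Hence $Sq^jSq^1\iota$ would vanish on $H_m(P;\mathbb Z)$, and so on its quotient $H_m(K(\mathbb Z/2,d);\mathbb Z)$. By universal coefficients it would be the reduction of an integral class of $K(\mathbb Z/2,d)$. This is impossible, because
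$$Sq^1Sq^jSq^1\iota=Sq^{j+1}Sq^1\iota\ne0.$$
The last operation is admissible of excess $j<d$, so the class is nonzero by Serre's computation of $H^*(K(\mathbb Z/2,d);\mathbb F_2)$. ∎

### Proof of Theorem D

We encode equations by Whitehead products, as in [CKMVW]. Choose $n\in\{2,3\}$ so that $d$ is even.

By introducing variables for subexpressions, any finite system of integer polynomial equations can be put in the form
$$x_0=1,\qquad q_1(x)=\dots=q_k(x)=0,\tag{6}$$
where the $q_i$ are integral quadratic forms in $x_0,\dots,x_s$. This preserves solvability over $\mathbb Z$ and over $\mathbb Q$.

Start with $S_0^d\vee\dots\vee S_s^d$, with inclusions $\iota_a$. For each form $q=\sum_{a\le b}q_{ab}x_ax_b$ in (6), attach a $2d$-cell along $\sum_{a\le b}q_{ab}[\iota_a,\iota_b]$. Call the result $P$, and take $S^d=S_0^d$. The simplicial complex $K$ can be built effectively from mapping cylinders of explicit piecewise linear maps, as in [CKMVW]. Its dimension is $2d$.

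We use two standard consequences of the bilinearity of Whitehead products.

- An integer solution of (6) gives a retraction $P\to S_0^d$ of degree $x_a$ on $S_a^d$.
- If $\xi\in H^d(P;\mathbb Q)$ takes the values $x_a$ on the spheres, then $\xi^2$ takes the value $\pm2q(x)$ on the cell belonging to $q$.

If (6) has an integer solution, Lemma 7.1(a) gives $U_j^{\rm t}=0$.

Conversely, suppose $U_j^{\rm t}=0$. Then some nonzero class is removable, and Lemma 7.1(c) gives a map $\psi$. Suppose that $\lambda\in H^d(F(G);\mathbb Q)$ takes the value $1$ on $\psi|_{S^d}$. We have $\lambda^2=0$, because $F(G)$ is a suspension. So the values of $\psi^*\lambda$ on the spheres solve (6).

*Part 1.* Take $j=1$, $n=2$ and $B=D\times*$. By Lemma 7.1(c), $\lambda$ exists and can be chosen integral. So $U_1^{\rm t}=0$ exactly when (6) has an integer solution. This is undecidable by the Davis–Putnam–Robinson–Matiyasevich theorem. For $R\ne\mathbb Z$ we have $U_1=U_1^{\rm t}$.

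*Part 2.* Take $R=\mathbb Q$ and $B=\emptyset$. The group $\pi_dF(\mathbb Q)=H_d(F(\mathbb Q);\mathbb Z)$ is torsion-free, so a rational $\lambda$ exists. Thus $U_j=0$ if (6) has an integer solution, and only if it has a rational solution.

Given an integer polynomial $p(y_1,\dots,y_l)$, let $p^h$ be its homogenization. Apply the construction to the system
$$p^h(y_0,\dots,y_l)=0,\qquad y_0=1+z_1^2+z_2^2+z_3^2+z_4^2 .$$
A rational zero of $p$ gives an integer solution of this system, by Lagrange's four-square theorem. A rational solution of the system gives a rational zero of $p$. Hence $U_j(f,1;\mathbb Q)=0$ exactly when $p$ has a rational zero. ∎

## 8. Proof of Theorem E

Let $n=2$ and use the maximum norm. For a pointed connected graph $L$, put $T_L=S\times L\cup D\times*$. Its universal cover is homotopy equivalent to a family of discs indexed by $\pi_1L$ and glued along their boundaries. So $\pi_2T_L$ is naturally the augmentation ideal of $\mathbb Z[\pi_1L]$.

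Take $L=S^1\vee S^1$, with generators $a,b$. Let $N$ be $T_L$ with a $3$-cell attached along $(a-1)(b-1)$. Triangulate as in §7. Let $f\colon N\to D$ be the projection on $T_L$, with $|f|<1$ elsewhere.

Let $J$ be the mapping cylinder of the fold map $L\to S^1$, which sends both $a$ and $b$ to a generator $t$. Give it the cylinder coordinate $\tau\in[0,1]$, and prolong it by $S^1\times[1,2]$. Put
$$K=N\cup_{S\times L}(S\times J),\qquad f(v,y)=(1+\tau(y))\,v\quad\text{on }S\times J.$$

*Radius $1$.* Here $X=N$ and $A=S\times L$. Collapsing either circle of $L$ gives a map $T_L\to T_{S^1}$ that sends $(a-1)(b-1)$ to zero. This map extends over $N$. So every class pulled back from either circle is removable. These classes generate $H^1(N;G)$, and therefore $U_1(f,1;R)=0$.

*Radius $r\in[2,3]$.* After rescaling, the system is homotopy equivalent to
$$(X,A)=\bigl(T_{S^1}\cup_{(t-1)^2}e^3,\ S\times S^1\bigr).$$
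Thus $H_1(X;R)=R$, and $\phi$ takes the value $\pm1$ on the unique relative $2$-cell.

Suppose that a nonzero $u\in H^1(X;G)$ is removable. Let $\mathcal L$ be the local system with fibre $\mathbb Z[G]$ and monodromy $u$. The class $\phi$ is pulled back from the pair $(T(G),S\times\mathcal K(G))$, which has a single relative cell. So $\phi$ lifts along the augmentation to $H^2(X,A;\mathcal L)$.

Write $G$ multiplicatively. The relative cochain complex with coefficients in $\mathcal L$ is
$$\mathbb Z[G]\xrightarrow{(\gamma-1)^2}\mathbb Z[G]$$
in degrees $2$ and $3$, where $\gamma=u(t)^{\pm1}\ne1$. Hence some $\xi\in\mathbb Z[G]$ of augmentation $1$ satisfies $(\gamma-1)^2\xi=0$.

If $\gamma$ has infinite order, then $\gamma-1$ is not a zero divisor, a contradiction. If $\gamma$ has finite order $k>1$, it acts semisimply on $\mathbb Q[G]$, so $(\gamma-1)\xi=0$. Then $k$ divides the augmentation of $\xi$, again a contradiction.

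So only the zero class is removable, and $U_1(f,r;R)=R$ by Corollary 2.2. ∎
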